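# Graded Cartan Determinants and p-adic Traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the graded Cartan determinant of an elementary algebra of finite global dimension is constant, for every ℤ-grading and in every characteristic.

## Introduction

Let $A=\bigoplus_{d\in\mathbb Z}A_d$ be a finite-dimensional graded algebra over a field $k$, with radical $J$. Assume that $A$ is elementary, that is, $A/J\cong k^n$. The ideal $J$ is graded, and a complete set of primitive orthogonal idempotents $e_1,\dots,e_n$ can be chosen in $A_0$ (see [GG]). The *graded Cartan matrix* $C(t)$ has the entries
$$C_{ij}(t):=\sum_d\dim(e_iA_de_j)\,t^d .$$
If $A$ has finite global dimension, then Eilenberg's argument [Ei] shows that $C(t)$ is invertible over $\mathbb Z[t,t^{-1}]$. Hence
$$\det C(t)=\delta\,t^m\qquad\text{with }\delta=\pm1\text{ and }m\in\mathbb Z .$$

The Cartan determinant conjecture asserts that $\delta=1$ (see [LSZ] for a recent account). The following cases are classical:

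(i) $\delta=1$ if $A$ has global dimension at most two [Za] or, more generally, is quasi-hereditary [BF].

(ii) $\det C(t)=1$ if $A_d=0$ for $d<0$ and $A_0=k^n$. This is Wilson's theorem [Wi]. It is extended to certain filtered rings in [FZ] and interpreted through cyclic homology in [Ig].

The graded form of the problem asks whether Wilson's formula $\det C(t)=1$ holds for *every* grading. It has two parts, the sign $\delta$ and the exponent $m$. Under the hypothesis of (ii), both are found by putting $t=0$. This is no longer possible if $A$ has cycles of both positive and negative degree, and we know of no earlier restriction on $m$ in that generality.

The main result of this paper, Theorem (3.2), settles the second part: *one always has $m=0$.* We do not determine the sign $\delta$, so we fall short of the Cartan determinant conjecture itself. The parity of $m$ is, however, a case of that conjecture. Indeed, the cyclic covering of $A$ of even degree which is defined by the grading has Cartan determinant $(-1)^m$. We therefore obtain the conjecture for all such coverings, in every characteristic (see Corollary (3.3)).

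We remark that $m$ is unchanged when the indecomposable projective modules are shifted, so it cannot be normalized away. Nor does the theorem follow from the invertibility of $C(t)$. For instance, take the algebra with radical square zero whose quiver has arrows $1\rightleftarrows2$ of degree $0$ and a loop of degree $1$ at the vertex $1$. It has infinite global dimension, and $\det C(t)=t$.

The proof runs as follows. We pass to the infinite cyclic covering of $A$ and cut a long finite piece $K$ out of its bimodule resolution. We construct a comultiplication on $K$, and a multiplication which is the left augmentation at one end of $K$ and the right augmentation at the other. In §1 we attach two chain endomorphisms to any such structure and compare their traces, by evaluating one sum on a torus in two directions. In §2 we compute both endomorphisms on homology. In §3 we subtract the corresponding formula for the opposite algebra, and only the integer $m$ remains. In characteristic $p$, ordinary traces give only $m\equiv0\pmod p$. We therefore use a torus of size $p^r\times p^r$, lift the sum to the Witt vectors, and let $r$ grow. The algebra itself need not lift to characteristic zero.

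Several ingredients have earlier sources. The use of Hattori–Stallings traces over rings of finite global dimension goes back to Lenzing [Le]. Lemma (2.2) is a chain-level form of the Cardy condition of [CW]. The idea of reading an iterated trace on a torus in different directions occurs in [Po] and [BN]. The expression for $m$ in Lemma (3.1) is the usual formula for a Toeplitz index, called the flow in [Ki].

*Notations.* Extension of scalars changes neither $C(t)$ nor the global dimension of $A$, so we assume that $k$ is algebraically closed. If $k$ has characteristic $p>0$, then $N=p^r$ is a power of $p$, $W$ is the ring of Witt vectors of $k$, $[\lambda]\in W$ is the Teichmüller lift of $\lambda\in k$, and $\equiv$ means congruence modulo $pN$. If $k$ has characteristic zero, then $N=1$, $W=k$, $[\lambda]=\lambda$, and $\equiv$ means equality. Differentials lower the homological degree, and we use the Koszul sign rule for this degree only. The Euler characteristic of a finite-dimensional graded vector space is denoted by $\chi$ and the supertrace by $\operatorname{str}$.

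## § 1 Two Traces on a Torus

The object of this section is the congruence in Proposition (1.3). We begin with a well-known fact.

**(1.1) Lemma.** *Let $X$ be a square matrix over $W$, and let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of its image over $k$. Then $\operatorname{tr}(X^N)\equiv\sum_i[\lambda_i]^N$.*

*Proof.* We may assume that $p>0$. For any matrix $Y$, expand $\operatorname{tr}((X+pY)^N)$ as a sum over the subsets of $\mathbb Z/N$ at which the factor $pY$ is chosen. Translates of a subset give equal terms. A non-empty subset whose stabilizer has order $p^j$ has at least $p^j$ elements and exactly $p^{r-j}$ translates. Since $p^j+r-j\ge r+1$, the class of $\operatorname{tr}(X^N)$ modulo $pN$ depends only on $X$ modulo $p$. We may therefore replace $X$ by a conjugate of a triangular matrix with diagonal entries $[\lambda_i]$. □

For a degree-preserving endomorphism $g$ of a finite-dimensional graded $k$-vector space, we put
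$$T(g):=\sum_q(-1)^q\sum_\lambda[\lambda]^N\ \in W,$$
where $\lambda$ runs over the eigenvalues of $g$ in degree $q$, with multiplicities. This is additive in short exact sequences. So, for a chain map, it can be computed on homology.

Let now $B=\bigoplus_{a,b}e_aBe_b$ be a $k$-algebra, not necessarily unital, where the $e_a$ are orthogonal idempotents. We call their indices *vertices*. We assume that all $Be_a$ and $e_aB$ are finite-dimensional and that $B=S\oplus J_B$, where $S:=\bigoplus_ake_a$ and $J_B$ is an ideal. We fix a basis of $B$ consisting of the $e_a$ and of bases of the spaces $e_aJ_Be_b$. Its elements are called *letters*.

Let $K=B\otimes_SV\otimes_SB$ be a complex of $B$-bimodules, where $V$ is a finite-dimensional graded $S$-bimodule. We fix homogeneous bases of the spaces $e_aVe_b$ and call their elements *generators* from $a$ to $b$. We write $K^N$ for the $N$-th tensor power of $K$ over $B$. For a complex of bimodules $Y$, we put $Y_\natural:=Y/[B,Y]$. The complex
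$$X:=(K^N)_\natural$$
is finite-dimensional. It has a basis of *words* $b_1w_1b_2w_2\cdots b_Nw_N$, where the letters $b_i$ and the generators $w_i$ are cyclically composable. The cyclic permutation of the factors is a chain automorphism $\tau$ of $X$ with $\tau^N=1$.

As a left $B$-module, $K$ is finitely generated and projective. It has one indecomposable summand for each composable pair $uz$ of a generator $u$ and a letter $z$. A chain map of bimodules $\gamma:K\otimes_BY\to Y\otimes_BK$ therefore gives a chain map
$$Y\longrightarrow\operatorname{Hom}_B(K,Y\otimes_BK)\cong\operatorname{Hom}_B(K,B)\otimes_BY\otimes_BK\longrightarrow Y_\natural .\tag{1}$$
Here Hom refers to left modules, the first map is adjoint to $\gamma$, and the last map is evaluation. Explicitly, the image of $y$ is the signed sum, over all pairs $uz$, of the coefficient of $uz$ in $\gamma(uz\otimes y)$.

**(1.2) Lemma.** *The map (1) induces a chain endomorphism of $Y_\natural$. Its homotopy class depends only on the homotopy class of $\gamma$.*

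*Proof.* Let $\gamma_y:K\to Y\otimes_BK$ be the map associated with $y$, and let $R_b$ be right multiplication by $b\in B$ on $K$. Then $\gamma_{by}=\gamma_yR_b$ and $\gamma_{yb}=(1\otimes R_b)\gamma_y$. These two maps have the same trace in $Y_\natural$. The construction applies to bimodule maps $\gamma$ of any degree and commutes with differentials, which proves the second statement. □

We now assume given chain maps of bimodules
$$\Delta:K\to K^2\qquad\text{and}\qquad v:K^2\to K,$$
and we put $c:=\Delta v$. No associativity is required. We define two chain endomorphisms of $X$.

The first one, $f_v$, is obtained from Lemma (1.2) with $Y=K^N$ and
$$\gamma:=(1^{N-1}\otimes c)\circ\cdots\circ(1\otimes c\otimes1^{N-2})\circ(c\otimes1^{N-1}).$$

The second one, $\rho_v$, is the composition
$$(K^N)_\natural\xrightarrow{\ \Delta^{\otimes N}\ }(K^{2N})_\natural\xrightarrow{\ \mathrm{rot}\ }(K^{2N})_\natural\xrightarrow{\ v^{\otimes N}\ }(K^N)_\natural,$$
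where $\mathrm{rot}$ moves the last of the $2N$ factors to the front. Thus, if we write $\Delta(\xi_i)=\xi_i'\otimes\xi_i''$, the $i$-th factor of $\rho_v(\xi_1\otimes\cdots\otimes\xi_N)$ is $v(\xi_{i-1}''\otimes\xi_i')$, with indices modulo $N$.

Homotopic maps $v$ give homotopic maps $f_v$ and homotopic maps $\rho_v$.

**(1.3) Proposition.** *We have $T(f_v)\equiv T(\rho_v)$.*

*Proof.* In each degree, $\rho_v$ has the same non-zero eigenvalues as the endomorphism $g:=\mathrm{rot}\circ c^{\otimes N}$ of $(K^{2N})_\natural$. By Lemma (1.1), it suffices to lift the matrices of $f_v$ and $g$ to degree-preserving matrices $\tilde f$ and $\tilde g$ over $W$ such that $\operatorname{str}(\tilde f^N)=\operatorname{str}(\tilde g^N)$.

In this proof, $a,b,x,y,z$ denote letters and $u,w$ denote generators. We introduce structure constants by
$$xy=\sum_b\mu(x,y;b)\,b,\qquad c(uaw)=\sum c(u,a,w;x,w',y,u',z)\;xw'yu'z .$$

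To compute $f_v(b_1w_1\cdots b_Nw_N)$, we apply $c$ successively $N$ times. The $i$-th application replaces $u_ia_iw_i$ by terms $x_iw_i'y_iu_{i+1}z_i$, where $a_i$ runs over the letters occurring in the product $z_{i-1}b_i$. The trace in (1) imposes $u_{N+1}=u_1$ and $z_N=z_0$. The resulting word is $b_1'w_1'\cdots b_N'w_N'$, where $b_i'$ runs over the letters occurring in $y_{i-1}x_i$. Hence the corresponding matrix entry of $f_v$ is
$$\sum_{u,a,x,y,z}\pm\prod_{i\in\mathbb Z/N}c(u_i,a_i,w_i;x_i,w_i',y_i,u_{i+1},z_i)\;\mu(z_{i-1},b_i;a_i)\;\mu(y_{i-1},x_i;b_i').\tag{2}$$

A word of $(K^{2N})_\natural$ consists of $N$ blocks $u_ia_iw_i\bar y_i$, where the $\bar y_i$ are letters. The map $g$ replaces each $u_ia_iw_i$ by terms $x_iw_i'y_iu_{i+1}'z_i$. It then forms the new blocks $u_i'a_i'w_i'y_i$, where $a_i'$ runs over the letters occurring in $z_{i-1}(\bar y_{i-1}x_i)$. Hence the corresponding matrix entry of $g$ is
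$$\sum_{x,z,b}\pm\prod_{i\in\mathbb Z/N}c(u_i,a_i,w_i;x_i,w_i',y_i,u_{i+1}',z_i)\;\mu(z_{i-1},b_i;a_i')\;\mu(\bar y_{i-1},x_i;b_i).\tag{3}$$

Let $\tilde c$ and $\tilde\mu$ be the Teichmüller lifts of the structure constants. We define $\tilde f$ and $\tilde g$ by (2) and (3) with these lifted constants. Consider the finite sum
$$Z:=\sum\pm\prod_{(i,j)\in(\mathbb Z/N)^2}\alpha_{ij}\,\beta_{ij}\,\beta_{ij}'$$
over all families of letters and generators indexed by $(\mathbb Z/N)^2$, where
$$\alpha_{ij}:=\tilde c(u_{ij},a_{ij},w_{ij};\,x_{ij},w_{i,j+1},y_{ij},u_{i+1,j},z_{ij}),$$
$$\beta_{ij}:=\tilde\mu(z_{i-1,j},b_{ij};a_{ij}),\qquad\beta_{ij}':=\tilde\mu(y_{i-1,j-1},x_{i,j-1};b_{ij}).$$
Each variable occurs once as an input and once as an output. So $Z$ is a complete contraction of tensors of degree zero. Its signs, like those in (2) and (3), are the Koszul signs of the contraction, and its value does not depend on the order in which the contraction is carried out.

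First, for each $j$, collect the factors $\alpha_{ij}$, $\beta_{ij}$ and $\beta_{i,j+1}'$ for all $i$. By (2), they contract to the entry of $\tilde f$ from $(b_{ij},w_{ij})_i$ to $(b_{i,j+1},w_{i,j+1})_i$. Hence $Z=\operatorname{str}(\tilde f^N)$.

Secondly, for each $s\in\mathbb Z/N$, collect the $\alpha_{ij}$ with $i+j=s$ and the $\beta_{ij}$ and $\beta_{ij}'$ with $i+j=s+1$. By (3), they contract to the entry of $\tilde g$ from the blocks $(u_{ij},a_{ij},w_{ij},y_{i,j-1})$ with $i+j=s$ to those with $i+j=s+1$, both indexed by $i$. Hence $Z=\operatorname{str}(\tilde g^N)$. □

Note that $\tilde\mu$ need not be associative and that $\tilde f$ and $\tilde g$ need not be chain maps.

## § 2 The Truncated Resolution

From now on, $A$ has finite global dimension. In this section we construct data $K$, $\Delta$, $v$ as in §1 and compute both sides of Proposition (1.3).

Let $S_A:=\bigoplus_ike_i$. Since $A$ is elementary, its projective dimension as a bimodule equals its global dimension (see [Ha]). We may therefore choose a finite graded bimodule resolution $\varepsilon:P\to A$ with
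$$P_q=A\otimes_{S_A}V_q\otimes_{S_A}A,\qquad \dim V_q<\infty .$$
We let it begin like the bar resolution. Thus $V_0=S_A$, with generators $1_i$ and $\varepsilon(1_i)=e_i$. Moreover $V_1=J$, and the generator corresponding to $x\in e_iJe_j$ has differential $x1_j-1_ix$. We omit the index of $1_i$ when the context determines it.

**(2.1) Lemma.** *There are maps of graded bimodules $\Delta:P\to P\otimes_AP$ and $\eta:P\otimes_AP\to P$, of homological degrees $0$ and $1$, with the following properties.*

*(a) $\Delta$ is a chain map, $\Delta(1_i)=1_i\otimes1_i$, and, for every generator $\sigma$ of positive degree,*
$$\Delta(\sigma)-\sigma\otimes1-1\otimes\sigma\ \in\ P_{>0}\otimes_AP_{>0}.$$
*In particular, $(\varepsilon\otimes1)\Delta=\mathrm{id}=(1\otimes\varepsilon)\Delta$.*

*(b) $d\eta+\eta d=\varepsilon\otimes1-1\otimes\varepsilon$.*

*Proof.* In degree one, the formula $\Delta(\sigma):=\sigma\otimes1+1\otimes\sigma$ is compatible with $d$.

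Let $Q:=\ker\varepsilon$. As a complex of left modules, and also as a complex of right modules, $P$ is isomorphic to $A\oplus Q$ and $Q$ is contractible. Hence
$$Q\otimes_AQ=\ker(\varepsilon\otimes1)\cap\ker(1\otimes\varepsilon)$$
is an acyclic subcomplex of $P\otimes_AP$.

Let $\sigma$ be a generator of degree $q\ge2$, and suppose that $\Delta$ has been defined in lower degrees. Then $\Delta(d\sigma)-d(\sigma\otimes1+1\otimes\sigma)$ is a cycle in $Q\otimes_AQ$. So it equals $dz$ for some $z\in Q\otimes_AQ$ with the same end points and the same internal degree as $\sigma$. Since $Q_0=dP_1$, we can remove the components of $z$ of bidegrees $(0,q)$ and $(q,0)$ by subtracting boundaries of elements of $P_1\otimes_AP_q$ and $P_q\otimes_AP_1$. Otherwise this changes only the components of bidegrees $(1,q-1)$ and $(q-1,1)$. Now put $\Delta(\sigma):=\sigma\otimes1+1\otimes\sigma+z$. This proves (a).

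The complex $P\otimes_AP$ is again a projective bimodule resolution of $A$, and both $\varepsilon\otimes1$ and $1\otimes\varepsilon$ lift the identity of $A$. This proves (b). □

In the sequel we use only the form of $P_0$ and the properties (a) and (b).

Let $B$ be the covering algebra of $A$. Its vertices are the pairs $a=(i,s)$ with $1\le i\le n$ and $s\in\mathbb Z$, and
$$e_{(i,s)}Be_{(j,s')}:=e_iA_{s'-s}e_j .$$
We call $|a|:=s$ the *position* of $a$. The complex $P$ and the maps $\varepsilon$, $\Delta$, $\eta$ lift to $B$, and we denote the lifts by the same symbols. We choose letters and generators invariantly under translation of positions.

Let $\mathbf C$ and $\mathbf E$ be the integral matrices, indexed by the vertices of $B$, with entries
$$\mathbf C_{ab}:=\dim e_aBe_b,\qquad\mathbf E_{ab}:=\sum_q(-1)^q\dim e_aV_qe_b .$$
Since $S\otimes_BP$ is a resolution of $S$, we have $\mathbf E\mathbf C=1$.

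By translation invariance, there is an integer $L\ge1$ with the following two properties. The positions of the two ends of any letter or generator differ by at most $L$. For any generator $\sigma$, all vertices occurring in $d\sigma$ or $\Delta\sigma$ are at distance at most $L$ from both ends of $\sigma$.

For a large integer $R$, to be specified below, we define $K\subset P$ as follows. In degree $q$, it is spanned by the generators both of whose ends have positions in
$$[\,qL,\ 20R-qL\,].$$
Then $K$ is a subcomplex. Moreover $\Delta(K)\subset K^2$, because every generator other than $\sigma$ which occurs in $\Delta\sigma$ has smaller degree than $\sigma$. The maps $\varepsilon\otimes1$ and $1\otimes\varepsilon$ send $K^2$ to $K$.

Let $\mathbf E_K$ be defined like $\mathbf E$, but counting only the generators in $K$, and put
$$\mathbf M:=\mathbf E_K\mathbf C .$$
Both matrices have only finitely many non-zero entries. As in §1, let $X:=(K^N)_\natural$. For $0\le|a|\le20R$, let $\mathbf 1_a\in X_0$ be the word all of whose letters are $e_a$ and all of whose generators are $1_a$. It is a cycle.

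**(2.2) Lemma.**

*(a) For $v=\varepsilon\otimes1$, we have $f_v=\rho_v=\mathrm{id}$.*

*(b) For $v=1\otimes\varepsilon$, we have $\rho_v=\tau$. The map $\pi:=f_v$ takes values in the span of the $\mathbf 1_a$, and*
$$\pi(\mathbf 1_a)=\sum_b\mathbf M_{ba}\mathbf 1_b .$$

*Proof.* The statements about $\rho_v$ follow from the last assertion of Lemma (2.1)(a). For $f_v$ we use formula (2).

(a) Here $c(uaw)=\varepsilon(u)a\Delta(w)$. So only terms in which all $u_i$ have degree zero contribute. The component of $\Delta(w)$ whose second factor has degree zero is $w\otimes1$. Hence $w_i'=w_i$, $x_i=a_i$, and all $y_i$ and $z_i$ are idempotents. It follows that $b_i'=a_i=b_i$.

(b) Here $c(uaw)=\Delta(u)a\varepsilon(w)$. So $\pi$ vanishes on words of positive degree. For a word of degree zero, all $w_i'$ have degree zero, because $\pi$ preserves the degree. The component of $\Delta(u)$ whose first factor has degree zero is $1\otimes u$. Hence all $u_i$ are equal to one generator $u$, say from $b$ to $b'$, and the resulting word is $\mathbf 1_b$. If the given word is $\mathbf 1_a$, then all $z_i$ are equal to one arbitrary letter from $b'$ to $a$. So $u$ contributes $(-1)^{\deg u}\mathbf C_{b'a}\mathbf 1_b$. □

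We now interpolate between these two cases. For an interval $I$, let $\psi_I$ be the bimodule endomorphism of $P$ which fixes the generators whose left end has position in $I$ and kills all other generators. We define a chain map $P\otimes_BP\to P$ by
$$v_I:=\varepsilon\otimes1-d\,\psi_I\eta-\psi_I\eta\,d .$$
It agrees with $\varepsilon\otimes1$ on all basis elements $uaw$ sufficiently far from $I$. By Lemma (2.1)(b), it agrees with $1\otimes\varepsilon$ on all those sufficiently far from the complement of $I$. The required distance does not depend on $I$. We put
$$v:=v_{[2R,\infty)}\qquad\text{and}\qquad v':=v_{[2R,18R]} .$$

For large $R$, the image of $\psi_{[2R,18R]}$ lies in $K$. So $v'$ maps $K^2$ to $K$ and, as such a map, is homotopic to $\varepsilon\otimes1$. On each basis element, $v$ agrees with $v'$ or with $1\otimes\varepsilon$. Hence $v$ also maps $K^2$ to $K$. We write $f,\rho$ and $f',\rho'$ for the endomorphisms of $X$ associated with $v$ and $v'$.

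The vertices of a word, together with all vertices which occur when $d$, $f$, $\rho$, $f'$ or $\rho'$ is evaluated on it, lie in an interval whose length is bounded independently of $R$. (The bound depends on $N$.) We take $R$ larger than this bound, and so large that every generator with an end in $[R,19R]$ belongs to $K$. Lemma (2.2) then gives:

(I) $f'$ and $\rho'$ are homotopic to the identity.

(II) $f=f'$ and $\rho=\rho'$ on words having a vertex of position at most $17R$.

(III) $f=\pi$ and $\rho=\tau$ on words having a vertex of position at least $3R$.

(IV) $f'=\pi$ on words having a vertex of position in $[3R,17R]$.

We call a cycle of $X$ a *left cycle* if all its vertices have position less than $4R$, and a *right cycle* if all its vertices have position greater than $16R$. Let $H:=H_*(X)$. Let $H'\subset H$ be the graded subspace spanned by the classes of the left cycles and of the $\mathbf 1_a$ with $|a|\le10R$.

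**(2.3) Lemma.** *The space $H/H'$ is spanned by the classes of the right cycles and of the $\mathbf 1_a$ with $|a|>10R$. The latter classes are linearly independent in $H/H'$.*

*Proof.* Write a cycle $z$ as $z_-+z_0+z_+$. Here $z_0$ consists of the words having a vertex in $[3R,17R]$, and $z_-$ and $z_+$ consist of the words lying to the left and to the right of this interval. By (I) and (IV), $z$ is homologous to
$$f'(z)=f'(z_-)+\pi(z_0)+f'(z_+).$$
The middle term is a combination of the $\mathbf 1_a$. The boundaries of the two outer terms have sum zero and have no word in common, so both vanish. Hence the outer terms are a left cycle and a right cycle. This proves the first statement.

The composition $X\to B_\natural\to S$ of $\varepsilon^{\otimes N}$ and reduction modulo $J_B$ vanishes on boundaries. It sends $\mathbf 1_a$ to $e_a$, and it sends left cycles into the span of the $e_a$ with $|a|<4R$. This proves the second statement. □

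Let $\Pi$ be the diagonal matrix whose entry at $a$ is $1$ if $|a|>10R$ and $0$ otherwise.

**(2.4) Proposition.** *We have $\chi(H/H')\equiv\operatorname{tr}\big(\Pi\,(\mathbf E_K\mathbf C)^N\big)$.*

*Proof.* By (I) and (II), both $f$ and $\rho$ act as the identity on $H'$.

By (III), $\rho$ acts as $\tau$ on the right cycles and on the $\mathbf 1_a$ with $|a|>10R$. The span of these cycles is stable under $\tau$. So $\rho^N=1$ on $H$ by Lemma (2.3). By the choice of $N$, all eigenvalues of $\rho$ on $H$ are equal to $1$. Hence
$$T(\rho)=\chi(H).\tag{4}$$

By (III) and Lemma (2.2)(b), $f$ maps $H/H'$ into the span of the $\mathbf 1_a$ with $10R<|a|\le20R$. By Lemma (2.3), these classes form a basis of that span. In this basis, $f$ is given by the image over $k$ of the corresponding block of $\mathbf M$. The rows of $\mathbf M$ at positions greater than $20R$ vanish. Lemma (1.1) therefore yields
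$$T(f)\equiv\chi(H')+\operatorname{tr}\big((\Pi\mathbf M\Pi)^N\big).\tag{5}$$

We have $\mathbf M_{ab}=0$ if the positions of $a$ and $b$ differ by more than $2L$. Since $\mathbf E\mathbf C=1$, the rows of $\mathbf M$ at positions in $[R,19R]$ are those of the identity matrix. Hence $\mathbf M$ commutes with $\Pi$, and $(\Pi\mathbf M\Pi)^N=\Pi\mathbf M^N$. The claim now follows from (4), (5) and Proposition (1.3). □

## § 3 The Graded Cartan Determinant

The left-hand side of Proposition (2.4) does not change when the algebra is replaced by its opposite. In this section we show that the right-hand side changes by the exponent $m$ in $\det C(t)=\delta t^m$.

**(3.1) Lemma.** *We have*
$$\operatorname{tr}\big(\Pi(\mathbf E_K\mathbf C)^N\big)-\operatorname{tr}\big(\Pi(\mathbf C\mathbf E_K)^N\big)=m .$$

*Proof.* Put $\mathbf Y:=\mathbf M^{N-1}\mathbf E_K$. This matrix has only finitely many non-zero entries. So the left-hand side equals
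$$\operatorname{tr}(\Pi\mathbf Y\mathbf C)-\operatorname{tr}(\Pi\mathbf C\mathbf Y)=\sum_{a,b}\mathbf Y_{ba}\,\mathbf C_{ab}\,(\Pi_{bb}-\Pi_{aa}).$$
Only vertices at distance at most $L$ from the position $10R$ contribute. For such a vertex $b$, the row $b$ of $\mathbf M$ is that of the identity matrix, and hence $\mathbf Y_{ba}=\mathbf E_{ba}$.

Let $C_{ij,d}$ and $E_{ij,d}$ be the coefficients of $t^d$ in the $(i,j)$-entries of $C(t)$ and $C(t)^{-1}$. For $a=(i,s)$ and $b=(j,s+d)$, we have $\mathbf C_{ab}=C_{ij,d}$ and $\mathbf E_{ba}=E_{ji,-d}$. For fixed $i$, $j$ and $d$, the sum of $\Pi_{bb}-\Pi_{aa}$ over all $s$ is $d$. So the sum above equals
$$\sum_{i,j,d}d\,C_{ij,d}\,E_{ji,-d}.$$
This is the constant term of
$$\operatorname{tr}\Big(C(t)^{-1}\,t\frac{d}{dt}C(t)\Big)=\frac{t\frac{d}{dt}\det C(t)}{\det C(t)}=m .\qquad\square$$

**(3.2) Theorem.** *Let $A$ be an elementary finite-dimensional algebra of finite global dimension over any field, endowed with any $\mathbb Z$-grading. Then*
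$$\det C(t)=\det C(1)=\pm1 .$$

*Proof.* The algebra $B^{\mathrm{op}}$, with the same vertices and positions as $B$, is the covering algebra of $A^{\mathrm{op}}$ with the negated grading. We view $P$ as a resolution of $B^{\mathrm{op}}$. Reversing the order of the tensor factors turns $\Delta$ and $-\eta$ into maps with the properties of Lemma (2.1) for the opposite algebra. We choose $R$ large enough for both $B$ and $B^{\mathrm{op}}$.

The definition of $K$ is symmetric in the two ends of a generator, so we obtain the same subcomplex $K$ for $B^{\mathrm{op}}$. Reversal of words, with Koszul signs, identifies the two complexes $X$. It preserves the left cycles and the elements $\mathbf 1_a$, and hence identifies the two spaces $H/H'$. The matrices $\mathbf E_K$ and $\mathbf C$ are replaced by their transposes. Applying Proposition (2.4) to $B$ and to $B^{\mathrm{op}}$, we obtain
$$\operatorname{tr}\big(\Pi(\mathbf E_K\mathbf C)^N\big)\equiv\chi(H/H')\equiv\operatorname{tr}\big(\Pi(\mathbf C\mathbf E_K)^N\big).$$
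So $m\equiv0$ by Lemma (3.1). In characteristic zero, this says that $m=0$. In characteristic $p$, it says that $p^{r+1}$ divides $m$. Since $r$ is arbitrary, we again obtain $m=0$. □

For $l\ge1$, let $A^{(l)}$ denote the cyclic covering of degree $l$ defined by the grading. Its vertices are the pairs $(i,s)$ with $s\in\mathbb Z/l$, and
$$e_{(i,s)}A^{(l)}e_{(j,s')}:=\bigoplus_{d\equiv s'-s\ (\mathrm{mod}\ l)}e_iA_de_j .$$
Its modules are the $\mathbb Z/l$-graded $A$-modules, so it has finite global dimension.

**(3.3) Corollary.** *Let $A$ be as in Theorem (3.2).*

*(a) The Cartan determinant of $A^{(l)}$ is $(\det C(1))^l$. In particular, the Cartan determinant conjecture holds for $A^{(l)}$ whenever $l$ is even.*

*(b) The derived Nakayama functor $\nu$ has determinant $1$ on the Grothendieck group of finite-dimensional graded $A$-modules, viewed as a free $\mathbb Z[t,t^{-1}]$-module. In particular, if a power of $\nu$ permutes the modules $e_iA$ up to homological shifts and internal shifts $a_1,\dots,a_n$, then $a_1+\dots+a_n=0$.*

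*(c) For any grading of $A$ by a torsion-free abelian group $\Gamma$, the graded Cartan determinant in $\mathbb Z[\Gamma]$ is the constant $\det C(1)$.*

*Proof.* (a) The Cartan matrix of $A^{(l)}$ is obtained from $C(t)$ by substituting a cyclic permutation matrix of size $l$ for $t$. Its determinant is the product of the numbers $\det C(\zeta)$ over all complex $l$-th roots of unity $\zeta$.

(b) In the basis of the simple modules, the classes of the $e_iA$ are the rows of $C(t)$. The classes of the modules $\nu(e_iA)=\operatorname{Hom}_k(Ae_i,k)$ are the columns of $C(t^{-1})$. So the determinant of $\nu$ is $\det C(t^{-1})/\det C(t)=1$. The power of $\nu$ in the second statement has determinant $\pm t^{\pm(a_1+\dots+a_n)}$.

(c) We may assume that $\Gamma$ is finitely generated. The determinant is a unit of $\mathbb Z[\Gamma]$, hence of the form $\pm\gamma$ with $\gamma\in\Gamma$. By Theorem (3.2), every homomorphism $\Gamma\to\mathbb Z$ kills $\gamma$. So $\gamma$ is trivial. □
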